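\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\za}{\zeta^{\mathfrak a}}

\begin{document}

\title[Multiple harmonic sums of arbitrary index]{Multiple harmonic sums of arbitrary index modulo powers of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kh.~Hessami Pilehrood, T.~Hessami Pilehrood and R.~Tauraso evaluated the multiple harmonic sums with indices $(\{2\}^a,3,\{2\}^b)$ and $(\{2\}^a,1,\{2\}^b)$ modulo a prime $p$ larger than the weight. We extend their result to every index, every odd prime and every power of $p$. The answer is governed by the defect $\delta=\sum|s_i-2|$ of the index. Modulo $p$, a star sum is an explicit form of degree $\delta$ in Bernoulli numbers. We also obtain a family of unbounded defect whose members are multiples of a single Bernoulli number. Finally, for almost all $p$ we reduce the coefficient of $p^j$ in any sum of defect $\delta$ to explicit generators of length at most $\delta+j$.
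\end{abstract}

\maketitle

\section{Introduction}

Many evaluations of multiple zeta values have counterparts in which the series is cut off at $p-1$ and the zeta values are replaced by Bernoulli numbers modulo the prime $p$. This paper is concerned with the counterpart of Zagier's evaluation \cite{Za} of $\zeta(\{2\}^a,3,\{2\}^b)$. We first fix the notation.

For non-zero integers $s_1,\ldots,s_r$, the {\it alternating multiple harmonic sum} is
\begin{equation*}
H_n(s_1,\ldots,s_r)=\sum_{1\le n_1<\cdots<n_r\le n}\ \prod_{i=1}^r\frac{\sgn(s_i)^{n_i}}{n_i^{|s_i|}}.
\end{equation*}
The tuple $\bs=(s_1,\ldots,s_r)$ has length $l(\bs)=r$ and weight $|\bs|=\sum|s_i|$. An {\it index} is a non-empty tuple of positive integers, and its {\it star sum} is
\begin{equation*}
S_n(\bs)=\sum_{1\le n_1\le\cdots\le n_r\le n}\frac{1}{n_1^{s_1}\cdots n_r^{s_r}}.
\end{equation*}
We put $H_n(\emptyset)=S_n(\emptyset)=1$ and write $\{\cdots\}^a$ for $a$ repetitions of a string. The Bernoulli numbers are given by $x/(e^x-1)=\sum B_nx^n/n!$, and $B_n=0$ for $n<0$. The letter $p$ always denotes an odd prime.

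The study of these sums modulo $p$ for $n=p-1$ goes back to Wolstenholme and was made systematic by Hoffman \cite{Ho} and Zhao \cite{Zh08}. The main congruences of Hessami Pilehrood, Hessami Pilehrood and Tauraso \cite[Theorems 4.1, 4.2]{HHT} state that, if $p$ exceeds the weight,
\begin{align}
S_{p-1}(\{2\}^a,3,\{2\}^b)&\equiv\frac{b-a}{(a+1)(b+1)}\binom{2a+2b+2}{2a+1}B_{p-2a-2b-3},\label{old3}\\
S_{p-1}(\{2\}^a,1,\{2\}^b)&\equiv\frac{4(b-a)(1-4^{-a-b})}{(2a+1)(2b+1)}\binom{2a+2b}{2a}B_{p-2a-2b-1}\label{old1}
\end{align}
modulo $p$, and that the sums $H_{p-1}$ have the same values up to sign. These authors used them to find generators in weights $7$ and $9$.

Later work has gone in several directions. Zhao \cite{Zh16} extended the binomial identities behind \eqref{old3} and \eqref{old1} to general indices and deduced the two-one formula conjectured by Ohno and Zudilin. Ono, Sakurada and Seki \cite{OSS} treated the analogues of \eqref{old3} and \eqref{old1} for symmetric multiple zeta values. Seki \cite{Se1} recently proved the spanning part of a conjecture of Zhao \cite{Zh15}: the sums
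\begin{equation}\label{zhao}
H_{p-1}(z_1,\ldots,z_i,2,1),\qquad z_1,\ldots,z_i\in\{2,3\},
\end{equation}
generate the sums of all indices of the same weight modulo almost all primes. He extended this to prime powers in \cite{Se2}. His coefficients are found by inverting a matrix, and primes dividing their denominators have to be excluded.

Our aim is to extend the explicit formulas \eqref{old3} and \eqref{old1} to all indices, all odd primes and all powers of $p$. Define the {\it defect} of an index by
\begin{equation*}
\delta(\bs)=\sum_{i=1}^r|s_i-2|.
\end{equation*}
The indices in \eqref{old3} and \eqref{old1} are exactly those of defect $1$. The indices of weight $w$ correspond bijectively to the binary words of length $w-1$ by
\begin{equation*}
e(\bs)=0^{s_1-1}\,1\,0^{s_2-1}\,1\cdots1\,0^{s_r-1}.
\end{equation*}
For $w\ge2$, cut this word between any two equal neighbouring letters, and let $\bk(\bs)$ be the sequence of the lengths of the resulting {\it blocks}. For example, $e(2,3,1,2)=010|01|10$ and $\bk(2,3,1,2)=(3,2,2)$. This is a version of Charlton's block decomposition \cite{Ch21}. An entry $s_i\ge3$ produces $s_i-2$ cuts and an interior entry $1$ produces one cut, so there are at most $\delta(\bs)+1$ blocks. Put $\varepsilon(\bs)=1$ if $s_1=1$ and $\varepsilon(\bs)=-1$ otherwise. Finally, let
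\begin{equation*}
f_k(n)=\frac{(-1)^{(k-1)n}}{n^k},\qquad
A_N(k_1,\ldots,k_m)=\sum_{1\le n_1\le\cdots\le n_m\le N}2^{\#\{n_1,\ldots,n_m\}}\prod_{i=1}^mf_{k_i}(n_i).
\end{equation*}

We show that for every index of weight at least $2$ and every odd prime,
\begin{equation}\label{intro}
S_{p-1}(\bs)\equiv\frac{\varepsilon(\bs)}{p}\,A_{p-1}(\bk(\bs))\pmod p,
\end{equation}
and that this is the first term of an explicit $p$-adic expansion (Theorem \ref{Tmain}). The case $\bs=(\{2\}^a,1,\{2\}^b)$ of \eqref{intro} occurs in the proof of \eqref{old1} in \cite{HHT}. From \eqref{intro} we obtain $S_{p-1}(\bs)$ modulo $p$ as a form of degree $\delta(\bs)$ in Bernoulli numbers, however many twos the index contains (Theorem \ref{Tbern}). In defect $1$ this recovers \eqref{old3} and \eqref{old1} and removes the restriction on $p$. We also find further evaluations by one Bernoulli number (Theorem \ref{Tsym}), such as
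\begin{equation}\label{family}
S_{p-1}\bigl(\{1,\{2\}^a,3,\{2\}^a\}^b,1,\{2\}^{a+1}\bigr)\equiv\frac{4(a+1)(1-2^{1-w})}{w}\,B_{p-w}\pmod p,
\end{equation}
where $a,b\ge0$, $w=(2a+2)(2b+1)+1$ and $p>w$.

The proofs of these results are elementary. They express $S_{p-1}(\bs)$ modulo $p$ through sums of length at most $\delta(\bs)+1$. In Section \ref{S5} we use theorems of Deligne and Jarossay to lower the length to $\delta(\bs)$ for almost all $p$, with explicit generators and with an extension to every modulus $p^n$. We show that exceptional primes cannot be avoided there. That the length $\delta(\bs)$ cannot be lowered further is shown only under Zhao's conjecture that the sums \eqref{zhao} are linearly independent.

\section{Binomial identities for arbitrary indices}

The identity of this section is an inverted form of the identities in \cite{HHT, Zh16}: the binomial coefficients are placed on the side of the star sum. Sums with this kernel also occur in the physics literature, see \cite{Ve}. The inverted form is the convenient one for congruences, and we give a direct proof.

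For a function $F$ on the positive integers and $N\ge0$, put
\begin{gather*}
(X_0F)(n)=\frac{F(n)}{n},\qquad (X_1F)(n)=\sum_{j=1}^n\frac{F(j)}{j},\\
L_N(F)=\sum_{n=1}^N(-1)^n\binom Nn\binom{N+n}{n}F(n).
\end{gather*}

\begin{lemma}\label{Lrec}
For $N\ge1$ we have $L_N(1)=(-1)^N-1$ and
\begin{align}
L_N(X_0F)-L_{N-1}(X_0F)&=\frac{L_N(F)+L_{N-1}(F)}{N},\label{rec0}\\
L_N(X_1F)+L_{N-1}(X_1F)&=\frac{L_N(F)-L_{N-1}(F)}{N}.\label{rec1}
\end{align}
\end{lemma}
\begin{proof}
Put $d_n=(-1)^n\frac{(N+n-1)!}{(N-n)!\,n!^2}$ for $1\le n\le N$, and $d_{N+1}=0$. The coefficients of $F(n)$ in $L_N(F)$ and $L_{N-1}(F)$ are $(N+n)d_n$ and $(N-n)d_n$. Hence
\begin{equation*}
L_N(F)+L_{N-1}(F)=2N\sum_{n=1}^Nd_nF(n),\qquad L_N(F)-L_{N-1}(F)=2\sum_{n=1}^Nnd_nF(n),
\end{equation*}
which gives \eqref{rec0}. The relation $N^2d_n=n^2d_n-(n+1)^2d_{n+1}$ telescopes to $N^2\sum_{j=n}^Nd_j=n^2d_n$, and \eqref{rec1} follows on interchanging the summations. Taking $n=1$ in the telescoped sum, we get $L_N(1)+L_{N-1}(1)=2d_1/N=-2$. As $L_0(1)=0$, this determines $L_N(1)$.
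\end{proof}

\begin{theorem}\label{Tid}
Let $\bs=(s_1,\ldots,s_r)$ be an index of weight at least $2$, and let $\omega$ be the last letter of $e(\bs)$. Then for all $N\ge0$,
\begin{equation*}
\sum_{n=1}^N(-1)^n\binom Nn\binom{N+n}{n}\frac{S_n(s_1,\ldots,s_{r-1})}{n^{s_r-1}}=(-1)^{\omega N}\varepsilon(\bs)A_N(\bk(\bs)).
\end{equation*}
\end{theorem}
\begin{proof}
Attach to the word $e=e(\bs)$ the function $T_e(n)=S_n(s_1,\ldots,s_{r-1})/n^{s_r-1}$. For the empty word, which belongs to $\bs=(1)$, this function is $1$. Appending the letter $0$ to $e$ raises $s_r$ by one, and appending the letter $1$ adds an entry $1$. Thus $T_{ec}=X_cT_e$ for $c\in\{0,1\}$.

For a word $e$ with last letter $\omega$, put $U_N(e)=(-1)^{\omega N}L_N(T_e)$. Write $\nabla x_N=x_N-x_{N-1}$. Formulas \eqref{rec0} and \eqref{rec1} combine into
\begin{equation*}
\nabla U_N(ec)=\frac{(-1)^{cN}L_N(T_e)+(-1)^{c(N-1)}L_{N-1}(T_e)}{N}.
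\end{equation*}
For the empty word this gives $\nabla U_N(0)=-2/N$ and $\nabla U_N(1)=2/N$. For a non-empty word it gives
\begin{equation*}
\nabla U_N(ec)=\begin{cases}
\bigl(U_N(e)+U_{N-1}(e)\bigr)/N&\text{if $e$ ends with $c$},\\[2pt]
(-1)^N\,\nabla U_N(e)/N&\text{otherwise}.
\end{cases}
\end{equation*}
In the first case the letter $c$ opens a new block of length $1$, and in the second it lengthens the last block. From the definition of $A_N$ we have $\nabla A_N(1)=2/N$ and
\begin{align*}
\nabla A_N(k_1,\ldots,k_m,1)&=\bigl(A_N(k_1,\ldots,k_m)+A_{N-1}(k_1,\ldots,k_m)\bigr)/N,\\
\nabla A_N(k_1,\ldots,k_m+1)&=(-1)^N\,\nabla A_N(k_1,\ldots,k_m)/N.
\end{align*}
All these sequences vanish at $N=0$, and $\varepsilon(\bs)$ is $1$ or $-1$ according as $e(\bs)$ begins with $1$ or $0$. Induction on the length of the word now gives $U_N(e(\bs))=\varepsilon(\bs)A_N(\bk(\bs))$.
\end{proof}

\section{Auxiliary congruences}

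We shall use the following classical facts, in which $x$ is a positive integer.

\begin{enumerate}
\item[(i)] Modulo $p$, the sum $\sum_{n=1}^{p-1}n^j$ is $-1$ if $p-1$ divides $j$, and $0$ otherwise.

\item[(ii)] For $q\ge1$,
\begin{equation*}
2\sum_{n=1}^{x-1}n^q+x^q=\frac{2}{q+1}\sum_{0\le i\le q,\ i\ \mathrm{even}}\binom{q+1}{i}B_i\,x^{q+1-i}.
\end{equation*}

\item[(iii)] The Euler polynomials $E_q(x)=\sum_i\binom qiE_{q-i}(0)x^i$ have coefficients in ${\mathbb Z}[1/2]$, and
\begin{equation*}
2\sum_{n=1}^{x-1}(-1)^nn^q=-E_q(1)-(-1)^xE_q(x),\qquad E_{n-1}(0)=\frac{2(1-2^n)B_n}{n}.
\end{equation*}
Moreover $E_q(1)=-E_q(0)$ for $q\ge1$, and this number is $0$ for even $q\ge2$.
\end{enumerate}

With the convention $\sgn(0)=0$, the case $q=0$ of (iii) gives
\begin{equation}\label{zero}
\sum_{n=1}^{p-1}\sgn(x-n)(-1)^n=-1\qquad(1\le x\le p-1).
\end{equation}
For an index $\bk=(k_1,\ldots,k_m)$ and a tuple $\bl=(l_1,\ldots,l_m)$ of non-negative integers, put
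\begin{equation*}
G(\bk;\bl)=\sum_{n_1,\ldots,n_m=1}^{p-1}\ \prod_{i=1}^{m-1}\sgn(n_{i+1}-n_i)\prod_{i=1}^m\frac{f_{k_i}(n_i)}{n_i^{l_i}},\qquad G(\bk)=G(\bk;\mathbf 0).
\end{equation*}
Splitting the sum according to the relative order of the $n_i$ writes $G(\bk;\bl)$ as an integer combination of alternating sums $H_{p-1}$ of weight $|\bk|+|\bl|$ and length at most $m$. The coefficients do not depend on $p$.

\begin{lemma}\label{Lrefl}
For every index $\bk$ of length $m$, we have in ${\mathbb Z}_p$
\begin{align}
A_{p-1}(\bk)&=2\sum_{\bk=(\bk_1,\ldots,\bk_t)}G(\bk_1)\cdots G(\bk_t),\label{AG}\\
2G(\bk)&=-\sum_{\bl\ne\mathbf 0}p^{|\bl|}\,G(\bk;\bl)\prod_{i=1}^m\binom{k_i+l_i-1}{l_i},\label{refl}
\end{align}
where the first sum runs over all splittings of $\bk$ into consecutive non-empty pieces. In particular, if $\mathbf e_1,\ldots,\mathbf e_m$ are the unit vectors, then
\begin{equation}\label{first}
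A_{p-1}(\bk)\equiv-p\sum_{i=1}^mk_i\,G(\bk;\mathbf e_i)\pmod{p^2}.
\end{equation}
\end{lemma}
\begin{proof}
The product $2\prod_{i<m}(1+\sgn(n_{i+1}-n_i))$ equals $2^{\#\{n_1,\ldots,n_m\}}$ if $n_1\le\cdots\le n_m$, and it vanishes otherwise. Expanding it gives \eqref{AG}.

Now replace every $n_i$ by $p-n_i$ in $G(\bk)$. Each of the $m-1$ signs is reversed, and since $p$ is odd,
\begin{equation*}
f_k(p-n)=-f_k(n)\Bigl(1-\frac pn\Bigr)^{-k}.
\end{equation*}
The total sign is $(-1)^{2m-1}=-1$, so the binomial series gives \eqref{refl}. Hence every $G(\bk_i)$ is divisible by $p$. Only the term $t=1$ of \eqref{AG} survives modulo $p^2$, and \eqref{first} follows.
\end{proof}

For $c\in\{0,1\}$ and residues $u,v$ modulo $p-1$, define an element of ${\mathbb F}_p$ by
\begin{equation*}
K_c(u,v)=\sum_{n,x=1}^{p-1}\frac{\sgn(x-n)(-1)^{c(n+x)}}{n^ux^v}.
\end{equation*}
For small positive $u$ and $v$ the next lemma is the known evaluation of double sums, see \cite[Section 3]{HHT}. We need it for all residues.

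\begin{lemma}\label{Lker}
Choose the representatives so that $1-c\le u,v\le p-1-c$. Then $K_c(u,v)=0$ if $u+v$ is even. If $u+v$ is odd, then
\begin{equation}\label{ker}
K_c(u,v)\equiv2(-1)^v\,\frac{(u+v-1)!}{u!\,v!}\,(2^{p-u-v}-1)^c\,B_{p-u-v}\pmod p,
\end{equation}
where the factor with exponent $c$ is omitted when $c=0$.
\end{lemma}
\begin{proof}
The substitution $(n,x)\mapsto(p-n,p-x)$ multiplies the sum by $-(-1)^{u+v}$, which proves the first claim. Let $u+v$ be odd. Both sides of \eqref{ker} change sign when $u$ and $v$ are exchanged, so we may assume that $u+c$ is odd. Then $\sum_{n=1}^{p-1}(-1)^{cn}n^{-u}\equiv0$, by $n\mapsto p-n$. We may therefore replace $\sgn(x-n)$ by $1+\sgn(x-n)$. Put $q=p-1-u$.

If $c=0$, the sum over $n$ is congruent to the polynomial in (ii), whose coefficients are $p$-integral because $1\le q\le p-2$. By (i),
\begin{equation*}
K_0(u,v)\equiv-\frac{2}{p-u}\binom{p-u}{v}B_{p-u-v}.
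\end{equation*}
This is \eqref{ker}, since $\binom{p-u}{v}\equiv(-1)^v\binom{u+v-1}{v}$.

If $c=1$ and $u\ge2$, then $q\ge2$ is even, and (iii) gives
\begin{equation*}
K_1(u,v)\equiv\sum_{x=1}^{p-1}\frac{x^q-E_q(x)}{x^v}.
\end{equation*}
By (i), this is $\binom qvE_{q-v}(0)$ if $u+v<p$, and $0$ otherwise. Since $\binom qv\equiv(-1)^v\binom{u+v}{v}$, we again obtain \eqref{ker}. Finally, \eqref{zero} and (iii) with $x=p$ give
\begin{equation}\label{K0}
K_1(0,v)\equiv-H_{p-1}(-v)\equiv-E_{p-1-v}(0)\equiv\frac{2(1-2^{p-v})B_{p-v}}{v},
\end{equation}
which is the remaining case.
\end{proof}

\section{Congruences for sums of arbitrary index}

We now come to the main results. For an index $\bs$ of weight at least $2$, put
\begin{equation*}
Z(\bs)=\frac{\varepsilon(\bs)}{p}\,A_{p-1}(\bk(\bs)).
\end{equation*}
This number is $p$-integral by \eqref{first}.

\begin{theorem}\label{Tmain}
Let $\bs=(s_1,\ldots,s_r)$ be an index of weight at least $2$ and let $p$ be any odd prime. Then in ${\mathbb Z}_p$,
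\begin{equation}\label{main}
\binom{2p-1}{p-1}S_{p-1}(\bs)=\sum_{j\ge0}p^jZ(s_1,\ldots,s_{r-1},s_r+j)-\sum_{j\ge2}p^jZ(s_1,\ldots,s_r,j).
\end{equation}
In particular, \eqref{intro} holds, and
\begin{equation}\label{modp2}
S_{p-1}(\bs)\equiv Z(\bs)+p\,Z(s_1,\ldots,s_{r-1},s_r+1)\pmod{p^2}.
\end{equation}
\end{theorem}
\begin{proof}
Let $P_n=\prod_{j=1}^n(1-p^2/j^2)$. For $1\le n\le p-1$ we have
\begin{equation*}
(-1)^n\binom{p-1}{n}\binom{p-1+n}{n}=\frac pn\Bigl(1-\frac pn\Bigr)P_{n-1}.
\end{equation*}
Theorem \ref{Tid}, with the even number $N=p-1$, therefore gives
\begin{equation*}
Z(\bs)=\sum_{n=1}^{p-1}\frac{S_n(s_1,\ldots,s_{r-1})}{n^{s_r}}\Bigl(1-\frac pn\Bigr)P_{n-1}.
\end{equation*}
Apply this to each term on the right of \eqref{main} and sum the geometric series in $p/n$. We get
\begin{align*}
\sum_{j\ge0}p^jZ(s_1,\ldots,s_r+j)&=\sum_{n=1}^{p-1}\bigl(S_n(\bs)-S_{n-1}(\bs)\bigr)P_{n-1},\\
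\sum_{j\ge2}p^jZ(s_1,\ldots,s_r,j)&=\sum_{n=1}^{p-1}S_n(\bs)\frac{p^2}{n^2}P_{n-1}=\sum_{n=1}^{p-1}S_n(\bs)(P_{n-1}-P_n).
\end{align*}
The difference telescopes to $S_{p-1}(\bs)P_{p-1}$. It remains to note that $P_{p-1}=\binom{2p-1}{p-1}$ and $P_{p-1}\equiv1\pmod{p^2}$.
\end{proof}

For the two families of \cite{HHT}, congruence \eqref{modp2} reads
\begin{align*}
S_{p-1}(\{2\}^a,3,\{2\}^b)&\equiv-\frac1pA_{p-1}(2a+1,2b+1)-A_{p-1}(2a+1,2b+1,1),\\
S_{p-1}(\{2\}^a,1,\{2\}^b)&\equiv-\frac1pA_{p-1}(2a,2b)-A_{p-1}(2a,2b,1)
\end{align*}
modulo $p^2$, with $a,b\ge0$ in the first line and $a,b\ge1$ in the second.

\begin{remark}
Exchanging the letters $0$ and $1$ in $e(\bs)$ preserves $\bk(\bs)$ and reverses $\varepsilon(\bs)$. Thus \eqref{intro} also contains Hoffman's duality theorem \cite{Ho} for star sums.
\end{remark}

\begin{corollary}\label{Clen}
Let $\bs$ be an index of weight $w$ and defect $\delta$. Then
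\begin{equation*}
S_{p-1}(\bs)=\sum_{j\ge0}p^jY_j\quad\text{in ${\mathbb Z}_p$ for every odd prime $p$},
\end{equation*}
where $Y_j$ is a combination of alternating sums $H_{p-1}$ of weight $w+j$ and length at most $\delta+j+1$. Its coefficients lie in ${\mathbb Z}[1/2]$ and do not depend on $p$.
\end{corollary}
\begin{proof}
The case $w=1$ is trivial. Recall the stuffle product: a product of alternating sums is an integer combination of alternating sums, in which the weights add and the lengths at most add.

The indices multiplied by $p^j$ in \eqref{main} have weight $w+j$ and defect at most $\delta+j$. Their block sequences $\bk$ therefore have weight $w+j-1$ and length at most $\delta+j+1$. Use \eqref{AG}, and apply \eqref{refl} to the first factor of each product. This expands $A_{p-1}(\bk)/p$ in powers $p^i$, $i\ge0$, with coefficients of weight $w+j+i$ and length at most $\delta+j+1$. Finally, multiply \eqref{main} by $P_{p-1}^{-1}=\sum_{i\ge0}p^{2i}S_{p-1}(\{2\}^i)$.
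\end{proof}

To pass to Bernoulli numbers we extend the block decomposition slightly. A cut between two letters $c$ is said to have {\it type} $c$. If $s_1=1$, add an empty block at the beginning of $e(\bs)$, and if $s_r=1$, add one at the end. The new cuts are given type $1$. Now each entry $1$ produces one cut of type $1$, and each entry $s_i\ge3$ produces $s_i-2$ cuts of type $0$. So there are exactly $\delta=\delta(\bs)$ cuts. Let $c_1,\ldots,c_\delta$ be their types, and let $\kappa_0,\ldots,\kappa_\delta$ be the lengths of the blocks.

\begin{theorem}\label{Tbern}
For every index $\bs$ of weight at least $2$ and every odd prime $p$,
\begin{equation}\label{bern}
S_{p-1}(\bs)\equiv(-1)^{\delta+1}\sum_{i=0}^{\delta}\kappa_i\sum_{\Omega_i}\ \prod_{j=1}^{\delta}K_{c_j}(u_j,v_j)\pmod p.
\end{equation}
Here $K_c(u,v)$ is the multiple of a Bernoulli number given in Lemma \ref{Lker}, and $\Omega_i$ is the set of tuples $(u_1,v_1,\ldots,u_\delta,v_\delta)$ of residues modulo $p-1$ which satisfy, with $v_0=u_{\delta+1}=0$,
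\begin{equation*}
v_i+u_{i+1}\equiv\kappa_i+1,\qquad v_j+u_{j+1}\equiv\kappa_j\quad(0\le j\le\delta,\ j\ne i).
\end{equation*}
\end{theorem}
\begin{proof}
Let $\bk=\bk(\bs)$. By \eqref{intro} and \eqref{first},
\begin{equation*}
S_{p-1}(\bs)\equiv-\varepsilon(\bs)\sum_ik_i\,G(\bk;\mathbf e_i)\pmod p.
\end{equation*}
If a block of length $k$ has first letter $c$ and last letter $c'$, then $f_k(n)=(-1)^{cn}(-1)^{c'n}n^{-k}$. Assign these two signs to the two ends of the block. A cut of type $c$, between blocks with summation variables $n$ and $x$, then carries the factor
\begin{equation*}
g_c(n,x)=\sgn(x-n)(-1)^{c(n+x)}.
\end{equation*}
If $s_1\ge2$, no sign is left at the beginning of the word, and $-\varepsilon(\bs)=1$. If $s_1=1$ and $x$ is the first variable, we are left with $-(-1)^x$, which equals $\sum_ng_1(n,x)$ by \eqref{zero}. If $s_r=1$ and $x$ is the last variable, we are left with $(-1)^x=\sum_ng_1(x,n)$. These extra summations correspond to the empty blocks. Thus in all cases
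\begin{equation*}
S_{p-1}(\bs)\equiv\sum_{i=0}^{\delta}\kappa_i\sum_{n_0,\ldots,n_\delta=1}^{p-1}\frac{\prod_{j=1}^{\delta}g_{c_j}(n_{j-1},n_j)}{n_i\;n_0^{\kappa_0}\cdots n_\delta^{\kappa_\delta}}\pmod p.
\end{equation*}
By (i), $g_c(n,x)\equiv\sum_{u,v}K_c(u,v)n^ux^v$, where $u$ and $v$ run over the residues modulo $p-1$. Substituting this and applying (i) to each of the $\delta+1$ variables $n_j$, we obtain \eqref{bern}.
\end{proof}

\begin{corollary}\label{Call}
Let $a,b\ge0$ and let $p$ be any odd prime. Let $\alpha$ and $\beta$ be the least non-negative residues of $a$ and $b$ modulo $(p-1)/2$, and put $\nu=p-1-2\alpha-2\beta$. Then modulo $p$,
\begin{align*}
S_{p-1}(\{2\}^a,3,\{2\}^b)&\equiv\Bigl(\frac{2b+1}{\beta+1}-\frac{2a+1}{\alpha+1}\Bigr)\binom{2\alpha+2\beta+2}{2\alpha+1}B_{\nu-2},\\
S_{p-1}(\{2\}^a,1,\{2\}^b)&\equiv4\Bigl(\frac{b}{2\beta+1}-\frac{a}{2\alpha+1}\Bigr)\binom{2\alpha+2\beta}{2\alpha}(1-2^{\nu})B_{\nu}.
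\end{align*}
\end{corollary}
\begin{proof}
The index $(1)$ is covered by (i). In the other cases Theorem \ref{Tbern} applies with $\delta=1$, and the two sums are congruent to
\begin{gather*}
(2a+1)K_0(2\alpha+2,2\beta+1)+(2b+1)K_0(2\alpha+1,2\beta+2),\\
2a\,K_1(2\alpha+1,2\beta)+2b\,K_1(2\alpha,2\beta+1),
\end{gather*}
respectively. The arguments lie in the ranges required by Lemma \ref{Lker}, and \eqref{ker} gives the result.
\end{proof}

When $p$ exceeds the weight, we have $\alpha=a$ and $\beta=b$, and Corollary \ref{Call} reduces to \eqref{old3} and \eqref{old1}.

One Bernoulli number can also suffice when the defect is large. For an index $\bk$, let $\bs(\bk)$ be the unique index that begins with $1$ and has block sequence $\bk$. The next theorem is a finite counterpart of the symmetric sums of zeta-star values in \cite{Ch20}.

\begin{theorem}\label{Tsym}
Let $k_1,\ldots,k_m$ be positive integers, $w=k_1+\cdots+k_m+1$ and $p>w+1$. Then modulo $p$,
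\begin{equation*}
\sum_{\sigma\in\mathfrak S_m}S_{p-1}\bigl(\bs(k_{\sigma(1)},\ldots,k_{\sigma(m)})\bigr)\equiv
\begin{cases}
(m-1)!\,\dfrac{2(w-1)(1-2^{1-w})}{w}\,B_{p-w}&\text{if $m$ is odd},\\[6pt]
0&\text{if $m$ is even}.
\end{cases}
\end{equation*}
In particular, \eqref{family} holds.
\end{theorem}
\begin{proof}
Put $F(n)=\sum_{i=1}^mx_if_{k_i}(n)$, where the $x_i$ are commuting variables. The sum $\sum_\sigma A_{p-1}(k_{\sigma(1)},\ldots,k_{\sigma(m)})$ is the coefficient of $x_1\cdots x_m$ in
\begin{equation*}
\prod_{n=1}^{p-1}\frac{1+F(n)}{1-F(n)}=\exp\Bigl(\sum_{j\ \mathrm{odd}}\frac2j\sum_{n=1}^{p-1}F(n)^j\Bigr).
\end{equation*}
If $I\subset\{1,\ldots,m\}$ has odd cardinality, then $\prod_{i\in I}f_{k_i}=f_{k_I}$, where $k_I=\sum_{i\in I}k_i$. Hence the coefficient equals
\begin{equation*}
\sum_{\Pi}\ \prod_{I\in\Pi}(\#I-1)!\,A_{p-1}(k_I),
\end{equation*}
where $\Pi$ runs over the partitions of $\{1,\ldots,m\}$ into sets of odd cardinality. Each factor is divisible by $p$. Modulo $p^2$, only the partition with one part contributes, and it exists only for odd $m$. By \eqref{first},
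\begin{equation*}
\frac1pA_{p-1}(w-1)\equiv-(w-1)\sum_{n=1}^{p-1}\frac{(-1)^{wn}}{n^w}\equiv\frac{2(w-1)(1-2^{1-w})}{w}\,B_{p-w}\pmod p.
\end{equation*}
The last step is \eqref{K0} if $w$ is odd, and both sides vanish if $w$ is even. The first claim now follows from \eqref{intro}.

For \eqref{family}, take $m=2b+1$ and $k_1=\cdots=k_m=2a+2$. The corresponding word is $(10)^{a+1}|(01)^{a+1}|\cdots|(10)^{a+1}$, which is the word of the index in \eqref{family}. Since $w$ is odd, $p>w$ implies $p>w+1$, and we may divide by $m!$.
\end{proof}

\section{Results on generators of small length}\label{S5}

By \eqref{K0}, the right-hand sides of \eqref{old3} and \eqref{old1} are congruent to rational multiples of $H_{p-1}(-w)$ for almost all $p$, where $w$ is the weight. So in defect $1$ the length in Corollary \ref{Clen} can be lowered by one. We now prove the same for every defect and every power of $p$. Let $\mathcal B(w,d)$ be the set of tuples
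\begin{equation*}
(k_1,\ldots,k_{r-1},-k_r),\qquad k_i\ge1\ \text{odd},\quad k_1+\cdots+k_r=w,\quad1\le r\le d.
\end{equation*}

\begin{theorem}\label{Tgen}
Let $\bs$ be an index of weight $w$ and defect $\delta$. There are rational numbers $\gamma_{\bk}$ such that, for every $n\ge1$ and all but finitely many $p$,
\begin{equation*}
S_{p-1}(\bs)\equiv\sum_{j=0}^{n-1}p^j\sum_{\bk\in\mathcal B(w+j,\,\delta+j)}\gamma_{\bk}\,H_{p-1}(\bk)\pmod{p^n}.
\end{equation*}
The same holds for $H_{p-1}(\bs)$, with other coefficients.
\end{theorem}

We derive congruences from motivic relations by the method of Akagi--Hirose--Yasuda, Jarossay and Rosen; see \cite{Ro}. For motivic multiple zeta values themselves, the filtration by the number of blocks is studied in \cite{Ke}.

Let $\mathfrak A$ be the algebra of motivic Euler sums modulo the motivic $\zeta(2)$. For a tuple $\bk$ of non-zero integers, let $\za(\bk)\in\mathfrak A$ be its shuffle-regularized value, with the same conventions for order and signs as in $H_n(\bk)$. Let $\mathfrak A_{w,d}$ be the span of the values of weight $w$ and length at most $d$. We use three known results.

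\begin{enumerate}
\item[(a)] (Deligne \cite{De}; see also \cite{Gl}.) For $w\ge1$, the values $\za(\bk)$ with $\bk\in\mathcal B(w,d)$ form a basis of $\mathfrak A_{w,d}$.

\item[(b)] (The regularized double shuffle relations \cite{Go, Ra}, read modulo lower length.) Suppose that $\bk$ and $\bk'$ have total weight $w$ and total length $d$. Modulo $\mathfrak A_{w,d-1}$, the product $\za(\bk)\za(\bk')$ is the sum of $\za$ over all shuffles of the entries of $\bk$ with those of $\bk'$.

\item[(c)] (Jarossay's formula \cite[Section 1.2]{Ja}, together with the motivic nature \cite{Ya} and the integrality \cite{Cha} of $p$-adic Euler sums.) Write $k\oplus l=\sgn(k)(|k|+l)$. For $\bk=(k_1,\ldots,k_r)$, define $h(\bk)=\sum_jh_j(\bk)t^j\in\mathfrak A[[t]]$ by
\begin{equation*}
\begin{split}
\qquad h(\bk)=\sum_{i=0}^r\ \sum_{l_{i+1},\ldots,l_r\ge0}&\za(k_1,\ldots,k_i)\,\za(k_r\oplus l_r,\ldots,k_{i+1}\oplus l_{i+1})\\
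&\times\prod_{j=i+1}^r\sgn(k_j)(-1)^{k_j}\binom{|k_j|+l_j-1}{l_j}t^{l_j}.
\end{split}
\end{equation*}
There are ${\mathbb Q}$-algebra homomorphisms $\pi_p\colon\mathfrak A\to{\mathbb Q}_p$ such that, for fixed $\bk$ and $n$ and all large $p$,
\begin{equation*}
H_{p-1}(\bk)\equiv\sum_{j=0}^{n-1}\pi_p(h_j(\bk))\,p^j\pmod{p^n{\mathbb Z}_p}.
\end{equation*}
\end{enumerate}

Note that $h_j(\bk)\in\mathfrak A_{|\bk|+j,\,l(\bk)}$. We say that a family $(x_p)$ of $p$-integral numbers has a {\it $(w,d)$-expansion} if there are rational combinations $Y_j$ of alternating sums $H_{p-1}$, of weight $w+j$ and length at most $d+j$, such that for every $n$ we have $x_p\equiv\sum_{j<n}p^jY_j\pmod{p^n}$ for almost all $p$. The coefficients must not depend on $p$. By the stuffle product, the pairs $(w,d)$ add when families are multiplied.

\begin{lemma}\label{Lgen}
If $w\ge1$ and $(x_p)$ has a $(w,d)$-expansion, then it has one in which each $Y_j$ involves only the sums $H_{p-1}(\bk)$ with $\bk\in\mathcal B(w+j,d+j)$.
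\end{lemma}
\begin{proof}
Let $\bk=(k_1,\ldots,k_r)$ have odd entries, of which only the last is negative. Then $\sgn(k_j)(-1)^{k_j}$ equals $-1$ for $j<r$ and $1$ for $j=r$. Therefore
\begin{equation*}
h_0(\bk)=2\za(\bk)-\sum_{i=0}^r(-1)^{r-i}\za(k_1,\ldots,k_i)\,\za(k_r,\ldots,k_{i+1}).
\end{equation*}
By (b) and the antipode identity of the shuffle algebra, the last sum lies in $\mathfrak A_{|\bk|,r-1}$. It follows from (a), by induction on $d'$, that the elements $h_0(\bk)$ with $\bk\in\mathcal B(w',d')$ span $\mathfrak A_{w',d'}$ for all $w'\ge1$ and all $d'$.

In the given expansion, replace $p$ by $t$ and each $H_{p-1}(\bk)$ by $h(\bk)$. We obtain a series $y\in\mathfrak A[[t]]$ whose coefficient of $t^i$ lies in $\mathfrak A_{w+i,d+i}$ for every $i$. The series $t^jh(\bk)$ with $\bk\in\mathcal B(w+j,d+j)$ have the same property, and their coefficients of $t^j$ span $\mathfrak A_{w+j,d+j}$. Subtracting combinations of them for $j=0,1,2,\ldots$ in turn, we find rational numbers $\gamma_{\bk}$ with
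\begin{equation*}
y=\sum_{j\ge0}t^j\sum_{\bk\in\mathcal B(w+j,\,d+j)}\gamma_{\bk}\,h(\bk).
\end{equation*}
Modulo $t^n$, this identity involves finitely many tuples and finitely many rational coefficients. By (c), it gives the required congruence modulo $p^n$ for almost all $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tgen}]
By Corollary \ref{Clen}, $S_{p-1}(\bs)$ has a $(w,\delta+1)$-expansion. By Lemma \ref{Lgen}, we may choose it so that $Y_j$ involves only tuples from $\mathcal B(w+j,\delta+j+1)$. Such a tuple has odd entries, so its length is congruent to $w+j$ modulo $2$. Since $\delta\equiv w\pmod2$, the length cannot be $\delta+j+1$. This proves the claim for star sums. In particular, $S_{p-1}(\bs)$ has a $(w,\delta)$-expansion.

For strict sums, write the indicator of each condition $n_i<n_{i+1}$ as $1$ minus the indicator of $n_i\ge n_{i+1}$. Expanding the product gives
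\begin{equation*}
H_{p-1}(\bs)=\sum_{\bs=(\bs_1,\ldots,\bs_m)}(-1)^{l(\bs)-m}\prod_{i=1}^mS_{p-1}(\overline{\bs}_i),
\end{equation*}
where the bar denotes reversal. Weight and defect are additive under concatenation and invariant under reversal. Hence $H_{p-1}(\bs)$ has a $(w,\delta)$-expansion, and Lemma \ref{Lgen} completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{Tgen} cannot hold for all primes, or even for all $p>w+1$. Take $p=31$ and $w=11$. Both sums of length one, $H_{30}(11)$ and $H_{30}(-11)$, vanish modulo $31$, by (i), \eqref{K0} and $2^5\equiv1$. On the other hand,
\begin{equation*}
S_{30}(3,\{2\}^4)\equiv8B_{20}=-\frac{8\cdot283\cdot617}{330}\not\equiv0\pmod{31}.
\end{equation*}
Thus the bound $\delta+j+1$ in Corollary \ref{Clen} cannot be replaced by $\delta+j$.
\end{remark}

\begin{remark}
Fix $\delta\ge1$ and let $w\equiv\delta\pmod2$ be large. Among the sums \eqref{zhao} of weight $w$, exactly $\binom{(w-\delta)/2-1}{\delta-1}$ have defect $\delta$, and this number has order $w^{\delta-1}$. There are only $O(w^{\delta-2})$ alternating sums of weight $w$ and length less than $\delta$. Zhao \cite{Zh15} conjectures that the sums \eqref{zhao} of a given weight satisfy no rational linear relation modulo almost all primes. If so, then for $n=1$ the length $\delta$ in Theorem \ref{Tgen} is optimal for every $\delta\ge1$, whichever alternating sums of weight $w$ are taken as generators. We do not prove this independence.
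\end{remark}

\end{document}
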